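\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\widehat H}
\newcommand{\Tb}{\overline T}
\newcommand{\Pb}{\overline P}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Induction products of evaluation modules:\\
an elementary proof of the hook-length criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
{\bf Abstract ---} Leclerc and Thibon used canonical bases to show that hook
lengths decide when an induction product of evaluation modules of one shape is
simple. We prove their theorem, for any number of factors, by deleting boxes
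from Young diagrams. Both implications come from one reduction step, which
needs only Young's branching rule and the formal properties of induction.\par}

\bigskip
\centerline{\bf Produits d'induction de modules d'\'evaluation :}
\centerline{\bf une preuve \'el\'ementaire du crit\`ere des \'equerres}

\bigskip
{\small
{\bf Version fran\c caise abr\'eg\'ee ---} Le th\'eor\`eme de Leclerc et Thibon
(Th\'eor\`eme~\ref{main}) est red\'emontr\'e par r\'ecurrence sur le nombre de
cases. Si l'on efface, dans tous les facteurs d'un produit simple, les coins
d'une couleur donn\'ee, le produit reste simple. La r\'eciproque vaut
lorsqu'aucune case de cette couleur ne peut \^etre ajout\'ee
(Proposition~\ref{delete}). Sous la condition des \'equerres, on peut ainsi
vider tous les diagrammes (Proposition~\ref{nested}). Dans le cas contraire, on
aboutit \`a une ligne et une colonne dont le produit est r\'eductible
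(Proposition~\ref{bad}).\par}

\bigskip
\noindent\rule{4cm}{0.4pt}
\bigskip

Fix $u\in\C^*$ of infinite order. The affine Hecke algebra $\Ha_n$ has
generators $T_1,\dots,T_{n-1}$ satisfying the braid relations, and commuting
invertible generators $y_1,\dots,y_n$, with
\[
(T_i-u)(T_i+1)=0,\qquad T_iy_iT_i=u\,y_{i+1},\qquad
T_iy_j=y_jT_i\quad(j\ne i,i+1).
\]
The $T_i$ alone generate the finite Hecke algebra $H_n$. We label its simple
modules $S_\lambda$ by partitions in the usual way, with $T_i=u$ on $S_{(n)}$.
For $z\in\C^*$, the evaluation module $S_\lambda(z)$ is the unique extension of
$S_\lambda$ to $\Ha_n$ on which $y_1=z$. By convention
$S_\emptyset(z)=\Ha_0=\C$. All modules are finite-dimensional, and $M\odot N$
stands for $M\otimes N$ induced from $\Ha_a\otimes\Ha_b$ to $\Ha_{a+b}$.
With $\lambda'$ the conjugate partition, put\footnote{The display in \cite{LT}
lets $(i,j)$ range over the rectangle enclosing $\lambda$. The set meant is
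that of the hook lengths, as stated in words there and in
\cite[Corollary 39]{LNT}.}
\[
\mathcal E_\lambda=\{\lambda_i+\lambda'_j-i-j+1:\ (i,j)\text{ a box of }\lambda\},
\qquad
\mathcal Z_\lambda=\{u^{\pm e}:\ e\in\mathcal E_\lambda\}.
\]

\begin{theorem}[Leclerc--Thibon \cite{LT}]\label{main}
For any partition $\lambda$ and any $z_1,\dots,z_m\in\C^*$, the module
$S_\lambda(z_1)\odot\cdots\odot S_\lambda(z_m)$ is simple exactly when none of
the ratios $z_j/z_i$ lies in $\mathcal Z_\lambda$.
\end{theorem}

The proof in \cite{LT,LNT} goes through canonical bases and the geometric
theorems of Ginzburg and Lusztig. Molev \cite{Mo} and Molev, Tolstoy and Zhang
\cite{MTZ} work on the other side of Schur--Weyl duality, with Gelfand--Tsetlin
bases and a separate theorem reducing $m$ factors to two \cite{NT}. For
$p$-adic groups, Lapid and M\'inguez \cite{LM} treat ladder representations by
means of Zelevinsky's classification. Closest to this note is the work of
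Fayers \cite{F2} on Specht modules of type $B$, which corresponds to $m=2$. We
borrow its combinatorics, but its criterion is read off from decomposition
numbers, obtained through Ariki's theorem and canonical bases. All these
authors also treat factors of different shapes. We show that
Theorem~\ref{main} needs none of these tools.

Recall that induction is exact, associative and left adjoint to restriction,
and that $M\odot N=H_{a+b}\otimes_{H_a\otimes H_b}(M\otimes N)$ as an
$H_{a+b}$-module. The \emph{weights} of an $\Ha_n$-module are the sequences of
simultaneous generalized eigenvalues of $y_1,\dots,y_n$, counted with
multiplicity. In the diagram of $S_\lambda(z)$ we give the box $(i,j)$ the
\emph{colour} $zu^{j-i}$. We write $[c]$ for the one-dimensional module
$S_{(1)}(c)$. We use four further standard facts.
\begin{itemize}
\item[(A)] \emph{Branching} (Young's seminormal form, \cite[Chapter 3]{Mat}).
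The restriction of $S_\beta(z)$ to $\Ha_{n-1}\otimes\Ha_1$ is
$\bigoplus S_\alpha(z)\otimes[c]$. The sum is over the removable boxes of
$\beta$, where $c$ is the colour of the box and $\alpha$ is what remains. Thus
the weights of $S_\beta(z)$ are the colour sequences of the standard tableaux
of shape $\beta$.
\item[(B)] \emph{Shuffle lemma} (\cite[\S5.1]{V}). The weights of $M\odot N$
are the shuffles of a weight of $M$ with a weight of $N$, with multiplicities.
\item[(C)] \emph{Second adjunction} (\cite[\S5.2]{V}). For simple modules $M$,
$N$ over $\Ha_a$, $\Ha_b$ and any $\Ha_{a+b}$-module $V$, one has
$\Hom_{\Ha_{a+b}}(V,M\odot N)\cong\Hom_{\Ha_b\otimes\Ha_a}(V,N\otimes M)$.
\item[(D)] \emph{Commutativity} (\cite[Theorem 1.9]{Z}, \cite[\S2.6]{LNT}).
The modules $M\odot N$ and $N\odot M$ have the same composition factors, with
multiplicities.
\end{itemize}

We begin with two computations. Put $\Tb_i=uT_i^{-1}=T_i-(u-1)$, so that
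\begin{equation}\label{rel}
y_iT_i=\Tb_i\,y_{i+1},\qquad y_{i+1}\Tb_i=T_i\,y_i .
\end{equation}
The first is a theorem of Kato \cite{Ka}. Since it is a case of
Theorem~\ref{main}, we include the usual proof (compare \cite[\S4.3]{Kl}).

\begin{lemma}\label{kato}
The product $K_k=[c]\odot\cdots\odot[c]$ of $k$ equal factors is simple.
\end{lemma}

\begin{proof}
The module $K_k$ is free over $H_k$ on a vector $v$ with $y_iv=cv$ for all $i$.
So it is free over $H_{k-1}$ on the vectors $v_j=\Tb_{k-1}\cdots\Tb_j\,v$,
$1\le j\le k$, where $v_k=v$. By \eqref{rel} and a telescoping sum,
\[
(y_k-c)v_j=c\,(T_{k-1}\cdots T_j-\Tb_{k-1}\cdots\Tb_j)\,v
=c(u-1)\sum_{i=j}^{k-1}T_{i-1}\cdots T_j\,v_{i+1}.
\]
For $j<k$ this lies in $c(u-1)v_{j+1}+\sum_{i>j+1}H_{k-1}v_i$. As $y_k$
commutes with $H_{k-1}$, the kernel of $y_k-c$ is therefore
$H_{k-1}v\cong K_{k-1}$. By induction on $k$, the common eigenvectors of the
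$y_i$ are the multiples of $v$. Hence every nonzero submodule contains the
generator $v$.
\end{proof}

\begin{lemma}\label{commute}
If $S=S_\alpha(z)$ has no addable box of colour $c$, then
$[c]\odot S\cong S\odot[c]$.
\end{lemma}

\begin{proof}
We may assume $n=|\alpha|\ge1$. Let $N=S\odot[c]=H_{n+1}\otimes_{H_n}S$. We
regard $S$ as a subspace of $N$, on which $y_1=z$ and $y_{n+1}=c$. Put
$P=T_1\cdots T_n$ and $\Pb=\Tb_1\cdots\Tb_n$. For $v\in S$, telescoping gives
\[
(P-\Pb)v=(u-1)\sum_{j=1}^n\Tb_{j+1}\cdots\Tb_n\,(T_1\cdots T_{j-1}v).
\]
This is killed by $y_1-z$, since the vectors in parentheses lie in $S$ and
$y_1$ commutes with $\Tb_2,\dots,\Tb_n$. Also $y_1Pv=c\Pb v$ by \eqref{rel}.
We thus have three expressions for one map $\phi:S\to N$:
\[
\phi(v)=(y_1-z)Pv=(y_1-z)\Pb v=(c\Pb-zP)v .
\]
The vector $v'=\Tb_2\cdots\Tb_n\,v$ satisfies $y_1v'=zv'$, and the braid
relations give $T_{i+1}P=PT_i$ for $1\le i<n$. Therefore
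\begin{align*}
y_1\phi(v)&=(y_1-z)\,y_1Pv=c\,(y_1-z)\Pb v=c\,\phi(v),\\
y_2\phi(v)&=(y_1-z)\,T_1y_1v'=z\,(y_1-z)(\Tb_1+u-1)v'=z\,\phi(v),\\
T_{i+1}\phi(v)&=(y_1-z)PT_iv=\phi(T_iv)\qquad(1\le i<n).
\end{align*}
The elements $y_1^{\pm1},y_2^{\pm1},T_2,\dots,T_n$ generate
$\Ha_1\otimes\Ha_n$, so $\phi$ extends to a homomorphism $[c]\odot S\to N$.
The dimensions agree, and it remains to see that this map is onto.

If it is not, its image is killed by a surjection of $H_{n+1}$-modules
$\pi:N\to S_\beta$, for some $\beta$. We have $\pi(S)\ne0$, since $S$ generates
$N$ over $H_{n+1}$. Now $\phi(v)=\Pb\,(c-zL)v$, where
\[
L=\Pb^{\,-1}P=u^{-n}\,T_n\cdots T_1T_1\cdots T_n ,
\]
so $zL$ acts on $\pi(S)$ as the scalar $c$. But $zL$ is the operator by which
$y_{n+1}$ acts on $S_\beta(z)$. Hence $S_\beta(z)$ contains
$S_\alpha(z)\otimes[c]$. By (A), $\alpha$ has an addable box of colour $c$,
contrary to the hypothesis.
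\end{proof}

The map $\phi$ is a one-box case of the intertwining operators studied by
Nazarov \cite{N}. For $p$-adic groups, Lemma~\ref{commute} is a case of the
criterion of Jantzen \cite{J} and M\'inguez \cite{Mi}.

We come to the reduction step. For a given colour, a diagram has at most one
box that is addable or removable, since these boxes lie on distinct diagonals.

\begin{proposition}\label{delete}
Let $M=X_1\odot\cdots\odot X_m$ be a product of evaluation modules of arbitrary
shapes, and let $c\in\C^*$. Let $M'=X'_1\odot\cdots\odot X'_m$ be obtained by
deleting all removable boxes of colour $c$.

\noindent{\rm(i)} If $M$ is simple, then so is $M'$.

\noindent{\rm(ii)} The converse holds if no $X_i$ has an addable box of
colour $c$.
\end{proposition}

\begin{proof}
Let $k$ be the number of deleted boxes, and let $K=K_k$. By (D) we may assume
that the factors with an addable box of colour $c$ come first. Whenever
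$X'_i\ne X_i$, (A) and the two adjunctions give maps
\[
X'_i\odot[c]\twoheadrightarrow X_i\hookrightarrow[c]\odot X'_i .
\]
Take these indices $i$ in increasing order. For each of them apply the
surjection, then move $[c]$ to the right past $X_{i+1},\dots,X_m$ by
Lemma~\ref{commute}. The result is a surjection
\[
\pi:M'\odot K\twoheadrightarrow M .
\]

For a module $V$, let $\Delta V$ be the sum of the generalized weight spaces
whose weight ends with $k$ entries equal to $c$. The functor $\Delta$ is exact.
By (A) and (B), no weight of $M'$ ends with $c$. So (B) gives
$\Delta(U\odot K)=U\otimes K$ for every submodule $U\subseteq M'$.
The weights of $M$ correspond to the standard fillings of its $m$-tuple of
diagrams. Those of $\Delta M$ come from the fillings whose $k$ largest entries
occupy the deleted boxes, in any order. Thus
$\dim\Delta M=k!\,\dim M'=\dim(M'\otimes K)$, and $\pi$ restricts to a
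bijection
\begin{equation}\label{top}
M'\otimes K\xrightarrow{\ \sim\ }\Delta M .
\end{equation}
In particular $\Delta M$ generates $M$.

(i) Let $U$ be a nonzero proper submodule of $M'$. The submodule
$\pi(U\odot K)$ of $M$ meets $\Delta M$ in $\pi(U\otimes K)$. By \eqref{top},
it is nonzero and proper.

(ii) Now $[c]$ can be moved past every $X_i$. Taking the indices in decreasing
order, applying the injections and moving each $[c]$ to the left, we get
$M\hookrightarrow K\odot M'$. Let $V$ be a nonzero submodule of $M$. Both $M'$
and $K$ are simple, by hypothesis and by Lemma~\ref{kato}. So (C) gives a
nonzero map from $V$ to the simple module $M'\otimes K$, necessarily onto.
Hence $\dim\Delta V\ge\dim(M'\otimes K)=\dim\Delta M$. So $V$ contains
$\Delta M$, and $V=M$.
\end{proof}

The use of $\Delta$ follows Grojnowski and Vazirani \cite{GV}, and (i) is an
instance of their results on simple modules. For Specht modules of type $B$,
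the equivalence under the hypothesis of (ii) appears in \cite[\S2.9]{F2}. There
it is deduced from the branching theorems for restriction and induction between
cyclotomic Hecke algebras. Lemma~\ref{commute} is what allows us to do without
them.

The rest is combinatorics. Attach to $S_\alpha(z)$ its set of \emph{beads}
\[
B(\alpha,z)=\{zu^{\alpha_i-i}:\ i\ge1\}\subset zu^{\Z},
\]
where $\alpha_i=0$ for large $i$. There is a removable box of colour $c$
exactly when $c$ is a bead and $c/u$ is not. Deleting that box moves the bead
from $c$ to $c/u$. There is an addable box of colour $c$ exactly when $c/u$ is
a bead and $c$ is not.

The integers not of the form $\lambda_i-i$ are the numbers $j-1-\lambda'_j$,
$j\ge1$ \cite[I, (1.7)]{Mac}. The difference $(\lambda_i-i)-(j-1-\lambda'_j)$
is the hook length of $(i,j)$ if this is a box of $\lambda$, and is negative
otherwise. Hence, for every integer $e\ge0$,
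\begin{equation}\label{hook}
e\notin\mathcal E_\lambda\quad\Longleftrightarrow\quad
B(\lambda,z)\subseteq B(\lambda,zu^e).
\end{equation}

\begin{proposition}\label{nested}
Let $X_1,\dots,X_m$ be evaluation modules with bead sets $B_1,\dots,B_m$.
Suppose that whenever two of these sets lie in the same coset of $u^\Z$, one
contains the other. Then $X_1\odot\cdots\odot X_m$ is simple.
\end{proposition}

\begin{proof}
We use induction on the total number of boxes, the case of no boxes being
trivial. Let $c$ be the colour of a removable box of some $X_i$. No $X_j$ has
an addable box of colour $c$, for then $c\in B_i\setminus B_j$ and
$c/u\in B_j\setminus B_i$. So deleting the removable boxes of colour $c$ acts
on every $B_j$ as the transposition of $c$ and $c/u$. This preserves the
hypothesis, and we conclude by Proposition~\ref{delete}(ii).
\end{proof}

Now consider two factors $X=S_\alpha(z)$ and $Y=S_\beta(zu^e)$, with $e\in\Z$.
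At each position $x\in\Z$ write the letter $2$, $\sa$, $\sbb$ or $0$, according
as $zu^x$ is a bead of both, of $X$ only, of $Y$ only, or of neither. Erasing
the letters $2$ and $0$ leaves a finite word, which is the \emph{signature} of
\cite[\S3.2]{F2}. Call it \emph{obstructed} if it begins and ends with $\sbb$,
contains an $\sa$, and has more $\sbb$'s than $\sa$'s.

\begin{proposition}\label{bad}
If the signature $w$ of $(X,Y)$ is obstructed, then $X\odot Y$ is not simple.
\end{proposition}

\begin{proof}
Take a counterexample with the fewest boxes. By Proposition~\ref{delete}(i), if
there are removable boxes of some colour, then deleting them all cannot leave
an obstructed signature.

If a position $x$ carried more beads than $x-1$, deletion at the colour $zu^x$
would exchange the letters at $x-1$ and $x$ and leave $w$ unchanged. So the
full sequence of letters is $\cdots22\,w\,00\cdots$.

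Suppose that $w$ has at least two $\sa$'s. It then has at least three $\sbb$'s,
so both letters occur strictly between its two ends. Hence $\sa\sbb$ or
$\sbb\sa$ occurs there, at some positions $x-1,x$. Deletion at the colour
$zu^x$ turns this pair into $20$, and the signature stays obstructed. This is
impossible, so $w=\sbb^p\sa\,\sbb^q$ with $p,q\ge1$.

Let $c$ be the bead marked $\sa$. Then $X$ is a row with colours
$cu^{1-p},\dots,c$, and $Y$ is a column with colours $cu^q,\dots,cu$. Let $X'$
and $Y'$ be obtained by deleting their last boxes. Neither involves the colour
$c$ or $cu$. The simple module $X\odot Y$ is a quotient of
$X'\odot[c]\odot Y'\odot[cu]$. By (D) it is a composition factor of
$X'\odot Y'\odot E$, for some composition factor $E$ of $[c]\odot[cu]$.

The module $[c]\odot[cu]$ has dimension $2$ and maps onto $S_{(2)}(c)$, so
$\dim E=1$. By (B), the colours $c$ and $cu$ then appear in the same order in
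all weights of $X'\odot Y'\odot E$. But, again by (B), both orders occur among
the weights of $X\odot Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If no ratio $z_j/z_i$ lies in $\mathcal Z_\lambda$, the product is simple by
\eqref{hook} and Proposition~\ref{nested}.

Otherwise two of the factors are $X=S_\lambda(z)$ and $Y=S_\lambda(zu^e)$ with
$e\in\mathcal E_\lambda$. By (D) and exactness of induction, it suffices to
show that $X\odot Y$ is not simple. The beads of $Y$ are those of $X$ shifted
$e>0$ positions to the right, so the signature has $e$ more $\sbb$'s than
$\sa$'s. It begins with a $\sbb$, at the first empty position of $X$, and ends
with a $\sbb$, at the last bead of $Y$. It contains an $\sa$ by \eqref{hook}.
Thus it is obstructed, and Proposition~\ref{bad} applies.
\end{proof}

\noindent{\bf Remark.} For $\lambda=(2,2)$ and $e=2$, the deletions are
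\[
\mathsf{bbaabb}\to\mathsf{b20abb}\to\mathsf{2b0abb}\to\mathsf{2ba0bb}
\to\mathsf{2bab0b}\to\mathsf{2babb0}.
\]
They lead from $S_\lambda(z)\odot S_\lambda(zu^2)$ to the reducible module
$[z]\odot S_{(1,1)}(zu^2)$. The proof is short because two translates of one
bead set are either nested or obstructed. Different shapes allow other
signatures, and we do not recover the full criterion of \cite{LNT} for them.
Nested bead sets are the multipartitions of weight zero of \cite{F1,JL}. So
Proposition~\ref{nested} could also be drawn, at greater cost, from the block
theory of Ariki--Koike algebras or from their Schur elements \cite{CJ}.

\medskip
Finally, Leclerc and Thibon apply Theorem~\ref{main}, through quantum affine
Schur--Weyl duality, to the evaluation modules $V_\lambda(z)$ of
$U_v(\widehat{\mathfrak{sl}}_N)$ with $v^2=u$. They conclude that the
trigonometric $R$-matrix $R_\lambda(z)$ can be singular only at points of
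$\mathcal Z_\lambda$. With the proof above, this consequence no longer depends
on canonical bases either.

\end{document}
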